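\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[Quasinilpotent Bishop-type operators]{Invariant subspaces for quasinilpotent
Bishop-type operators with power singularities over irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Bishop-type operator rotates a function on the circle and multiplies it by a
bounded weight. Such operators are now known to have hyperinvariant subspaces when
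the logarithm of the weight is integrable. We treat weights whose logarithm has a
non-integrable power singularity, in which case the operator is quasinilpotent.
For the weight $\exp(-x^{-\beta})$, $\beta\geq1$, and every irrational angle, we
determine the commutant on $L^p$, $1<p<\infty$, and show that there are non-trivial
hyperinvariant subspaces. We also obtain invariant subspaces for asymmetric
singularities over every irrational rotation, and for any finite collection of power
singularities over rotations of Roth type. The proofs compare the largest term of an
ergodic sum with the trimmed sum that remains.
\end{abstract}

\maketitle

\part{Results}

\section{Introduction}

\subsection{Motivation}

Let $R$ be an invertible, aperiodic, measure-preserving map of a standard
probability space $(X,\mu)$, and let $\phi\in L^\infty$ be non-zero almost
everywhere. On the complex space $L^p$, $1\leq p<\infty$, consider
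\[
Wu=\phi\cdot u\circ R .
\]
If $R(x)=x+\alpha$ is an irrational rotation of $\T=[0,1)$, then $W$ is called a
\emph{Bishop-type operator}. The case $\phi(x)=x$ was proposed by Bishop as a possible
counterexample to the invariant subspace problem. Recall that a closed subspace is
\emph{hyperinvariant} if it is invariant under the commutant $\{W\}'$, and
\emph{non-trivial} if it is neither $\{0\}$ nor the whole space.

The powers of $W$ are governed by ergodic sums. Put
\[
f=-\log|\phi|,\qquad S_Nf=\sum_{i=0}^{N-1}f\circ R^i,\qquad
\phi_N=\prod_{i=0}^{N-1}\phi\circ R^i .
\]
Then $W^Nu=\phi_N\cdot u\circ R^N$ and $|\phi_N|=e^{-S_Nf}$, so
$\|W^N\|=\|e^{-S_Nf}\|_\infty$. The existence theorems listed in \S\ref{backsec}
concern integrable $f$. We study the remaining case.

\begin{problem}\label{prob}
Suppose that $\int f=\infty$. Does the Bishop-type operator $W$ have a non-trivial
invariant subspace? Does it have a non-trivial hyperinvariant subspace?
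\end{problem}

If such an $f$ is continuous off a finite set, then each $\min(f,M)$ is Riemann
integrable, so $S_Nf/N\to\infty$ uniformly and $W$ is quasinilpotent. There is then
no spectrum to split. The basic examples are $f(x)=x^{-\beta}$ with $\beta\geq1$, and
for them we answer both questions, with no condition on the angle.

\begin{theorem}\label{mainthm}
Let $\alpha$ be irrational, $\beta\geq1$ and $1<p<\infty$. The quasinilpotent operator
\[
Wu(x)=e^{-1/x^{\beta}}\,u(\{x+\alpha\})
\]
on $L^p[0,1)$ has non-trivial hyperinvariant subspaces. Moreover, every closed
invariant subspace of $W$ is hyperinvariant.
\end{theorem}

\subsection{Background}\label{backsec}

The following results are closest to ours. None of them is used in the proofs.

\begin{itemize}
\item Davie \cite{Da} found hyperinvariant subspaces for $\phi(x)=x$ and non-Liouville
$\alpha$, and MacDonald \cite{Mac} extended this to weights analytic on $[0,1]$.
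Flattot \cite{Fl}, and then Chamizo, Gallardo-Guti\'errez, Monsalve-L\'opez and Ubis
\cite{CGMU}, reached some Liouville numbers.
\item Very recently Gallardo-Guti\'errez and Monsalve L\'opez \cite{GM} and,
independently, Tcaciuc \cite{Tc} settled the case $\phi(x)=x$ for all irrational
$\alpha$. Tcaciuc's theorem covers all $1\leq p<\infty$ and general weights with
integrable logarithm.
\item A weighted rotation also defines an element of the hyperfinite
$\mathrm{II}_1$ factor, which acts on a different Hilbert space. For integrable $f$
this element has non-trivial invariant projections by the theorem of Haagerup and
Schultz \cite{HS}. Zhu, Fang and Shi \cite{ZFS} asked about the non-integrable case.
OpenAI \cite{O1} constructed, for every irrational angle, a continuous weight with one
zero and $\int f=\infty$ for which there is no such projection. The companion paper
\cite{O2} refutes the hyperinvariant subspace problem; see also \cite{MT}.
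\end{itemize}

Our starting point is the work of Auer and Schindler \cite{AS} on ergodic sums of
$x^{-\beta}$ over rotations. They separate the closest visits to the singularity from
the remaining, \emph{trimmed}, sum. They control the trimmed sum by the Denjoy--Koksma
inequality, the Ostrowski expansion, and the clusters that an orbit forms at a large
partial quotient. For a limit theorem the closest visits have to be discarded. Here
they are useful: an unusually close visit outweighs every fluctuation of the trimmed
sums, and an operator commuting with $W$ has to respect it.

Three further ideas are borrowed. The successive correction of matrix coefficients is
in the style of S.~Brown \cite{Br} and of Bercovici, Foias and Pearcy \cite{BFP}. The
description of a commutant by Ces\`aro means of power series is modelled on weighted
shifts \cite{Sh}. Stretching of ergodic sums under small translations is familiar from
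mixing surface flows \cite{Ko,FK}.

\subsection{General results}

Our criterion for invariant subspaces says that the norms of the powers of $W$ are
attained far from typical points.

\begin{definition}
$W$ satisfies \emph{condition} (D) if there are measurable sets
$A_1\subset A_2\subset\cdots$ with $\mu(A_\ell)\to1$ such that
\[
\sum_{N\geq0}\frac{\|1_{A_\ell}W^N1_{A_\ell}\|}{\|W^N\|}<\infty
\qquad\text{for every }\ell .
\]
\end{definition}

Let $p'$ be the conjugate exponent and $\langle u,v\rangle=\int uv\,d\mu$. For a complex
sequence $w=(w_N)_{N\geq0}$ put $\|w\|_W=\sum_N|w_N|/\|W^N\|$.

\begin{theorem}\label{genthm}
Let $1\leq p<\infty$, assume {\rm(D)}, and let $\|w\|_W<\infty$. For a dense set of
$u\in L^p$ there is $v\in L^{p'}$ such that
\[
\langle W^Nu,v\rangle=w_N\qquad\text{for all }N\geq0 .
\]
In particular $W$ has non-trivial invariant subspaces, and its non-cyclic vectors are
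dense.
\end{theorem}

The theorems of this section and the next are proved in Part~\ref{proofpart}.

\section{Weighted rotations}

\subsection{Background}

Let $R(x)=x+\alpha$ with $\alpha$ irrational. We write $\lambda$ for Lebesgue measure,
$\{x\}$ for the fractional part, and $\|x\|$ for the distance to $\Z$. The
continued fraction denominators satisfy $q_{-1}=0$, $q_0=1$ and
$q_n=a_nq_{n-1}+q_{n-2}$. Put $\delta_n=\|q_{n-1}\alpha\|$. An \emph{orbit segment of
length $N$} is a set $\{x+i\alpha:0\leq i<N\}$. We use the following standard facts,
for large $n$ where necessary.
\begin{enumerate}
\item[(F1)] $\frac1{2q_n}<\delta_n<\frac1{q_n}$. An orbit segment of length $q_n$ is
$\delta_n$-separated and meets every open interval of length $2/q_n$.
\item[(F2)] For one choice of sign, $(q_n,\pm\delta_{n+1})$ and
$(q_{n-1},\mp\delta_n)$ form a basis of the lattice
$\{(i,i\alpha-l):i,l\in\Z\}$.
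\item[(F3)] (Denjoy--Koksma.) For every $n\geq0$, the number of points that an orbit
segment of length $q_n$ has in an interval $I$ differs from $q_n\lambda(I)$ by at most $2$.
\item[(F4)] (Ostrowski.) Every $N<q_n$ can be written as $\sum_{i<n}b_iq_i$, with
$0\leq b_i\leq a_{i+1}$ and $\sum_{i<j}b_iq_i<q_j$ for each $j$.
\end{enumerate}
We also use the simplest trimming estimate. If $s>1$ and the points $x_i\in\T$ are
$d$-separated, then
\begin{equation}\label{trim}
\sum_i\|x_i\|^{-s}\ \text{ with its largest term removed is at most }\ C_sd^{-s}.
\end{equation}
The same holds with $1-\{x_i\}$ in place of $\|x_i\|$.

In the following theorems $\phi$ is bounded and its argument is an arbitrary
measurable function. Only $f=-\log|\phi|$ is restricted.

\subsection{One singularity}

\begin{theorem}\label{onethm}
Suppose that $f\in C^1(0,1)$ and that, for some $c,C>0$ and $0<\beta'<\beta$,
\begin{equation}\label{P1}
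-f'(x)\geq c\,x^{-1-\beta}-C(1-x)^{-1-\beta'}\qquad(0<x<1).
\end{equation}
Then {\rm(D)} holds for every irrational $\alpha$. Hence $W$ has non-trivial invariant
subspaces on $L^p$ for $1\leq p<\infty$.
\end{theorem}

One example is $\phi(x)=(1-x)e^{-1/x}$, which is continuous on the circle, has exactly
one zero, and has $\int f=\infty$.

For monotone weights we can identify the commutant.

\begin{theorem}\label{commthm}
Suppose that $f\in C^1(0,1)$ and that, for some $c,C>0$, the function
$\rho(x)=-x^2f'(x)$ satisfies
\begin{equation}\label{P2}
c\leq\rho(x)\leq C\rho(y)\qquad(0<y\leq x<1).
\end{equation}
Let $\alpha$ be irrational and $1<p<\infty$. For every $B\in\{W\}'$ there are numbers
$\sigma_k$ such that the operators
\[
P_K(W)=\sum_{k=0}^K\Big(1-\frac{k}{K+1}\Big)\sigma_kW^k
\]
have norm at most $\|B\|$ and converge to $B$ in the weak operator topology.
Consequently every closed invariant subspace of $W$ is hyperinvariant, and non-trivial
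ones exist.
\end{theorem}

Condition \eqref{P2} holds for $f(x)=x^{-\beta}$ with $\beta\geq1$, so
Theorem~\ref{commthm} contains Theorem~\ref{mainthm}. It also allows faster
singularities, such as $f(x)=e^{1/x}$.

\subsection{Several singularities}

The number $\alpha$ is of \emph{Roth type} if $\log q_{n+1}/\log q_n\to1$. Almost every
$\alpha$ has this property. For such angles no asymmetry is needed.

\begin{theorem}\label{manythm}
Let $\beta,c,C>0$ and $f=f_0+f_1+\dots+f_r$, where $f_0$ is Lipschitz on $\T$. Suppose
that for $1\leq a\leq r$ there is $x_a\in\T$ with $f_a\in C^2(\T\setminus\{x_a\})$ and
\[
0\leq f_a''(x)\leq C\|x-x_a\|^{-2-\beta}.
\]
Suppose also that $f_1''(x)\geq c\|x-x_1\|^{-2-\beta}$ on a one-sided neighbourhood of
$x_1$. If $\alpha$ is of Roth type, then {\rm(D)} holds. Hence $W$ has non-trivial
invariant subspaces on $L^p$ for $1\leq p<\infty$.
\end{theorem}

This applies to every finite sum $f(x)=\sum_ac_a\|x-x_a\|^{-\beta_a}$ with
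$c_a,\beta_a>0$. Indeed $\|x\|^{-\beta}$ differs from $x^{-\beta}+(1-x)^{-\beta}$ by a
Lipschitz function on $\T$. It also applies to the $C^\infty$ weights
$\exp(-|\sin\pi x|^{-\beta})$.

\subsection{Comparison of results to literature}

The table lists the subspaces obtained on $L^p(\T)$ for $1<p<\infty$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
$f=-\log|\phi|$ & $\alpha$ & subspaces & source\\ \hline
$-\log x$ & every irrational & hyperinvariant & \cite{GM,Tc}\\
integrable & every irrational & hyperinvariant & \cite{Tc}\\ \hline
$x^{-\beta}$, $\beta\geq1$ & every irrational & hyperinvariant & Theorem~\ref{commthm}\\
$x^{-\beta}+(1-x)^{-\beta'}$, $0<\beta'<\beta$ & every irrational & invariant & Theorem~\ref{onethm}\\
$\sum_ac_a\|x-x_a\|^{-\beta_a}$ & Roth type & invariant & Theorem~\ref{manythm}
\end{tabular}
\end{center}

We know of no earlier existence result for these weights when $f$ is not integrable.
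Lomonosov's theorem does not yield Theorem~\ref{mainthm}, because $W$ commutes with no
non-zero compact operator (Remark~\ref{compact}).

We do not settle Problem~\ref{prob} for arbitrary weights. In particular, we do not
treat symmetric singularities over angles that are not of Roth type. We also make no
claim about invariant projections in the $\mathrm{II}_1$ factor.

\part{Proofs}\label{proofpart}

\section{Prescribing matrix coefficients}

Assume (D). Let $\D$ be the space of bounded functions that vanish outside some
$A_\ell$; it is dense in $L^p$. Write $[u,v]=(\langle W^Nu,v\rangle)_{N\geq0}$. If $u$
and $v$ vanish outside $A_\ell$, then
\begin{equation}\label{tail}
|\langle W^Nu,v\rangle|\leq\|1_{A_\ell}W^N1_{A_\ell}\|\,\|u\|_p\|v\|_{p'},
\end{equation}
so $\|[u,v]\|_W<\infty$. We correct the $N$-th coefficient on a very small set where
$|\phi_N|$ is nearly maximal.

\begin{lemma}\label{steplem}
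Let $u,v\in\D$, $\|w-[u,v]\|_W<\kappa$ and $\eps>0$. There are a set $G$ and functions
$u',v'\in\D$ vanishing outside $G$ such that
\[
\|1_Gu\|_p<\eps,\qquad\|u'\|_p\leq(2\kappa)^{1/p},\qquad\|v'\|_{p'}\leq(2\kappa)^{1/p'},
\]
and such that $\tilde u=1_{G^c}u+u'$ and $\tilde v=1_{G^c}v+v'$ satisfy
$\|w-[\tilde u,\tilde v]\|_W<\eps$.
\end{lemma}

\begin{proof}
Put $d=w-[u,v]$ and choose $M$ with $\sum_{N>M}|d_N|/\|W^N\|<\eps/4$. Choose $\ell$ so
large that $u,v$ vanish outside $A_\ell$ and that the sets
\[
Y_N=\{|\phi_N|>\tfrac12\|W^N\|\}\cap A_\ell\cap R^{-N}A_\ell\qquad(0\leq N\leq M)
\]
have positive measure. By \eqref{tail} and (D) there is $L\geq M$ with the following
property. The indices $N>L$ contribute less than $\eps/4$ to $\|w\|_W$. They also
contribute less than $\eps/4$ to $\|[\tilde u,\tilde v]\|_W$ whenever
$\tilde u,\tilde v$ vanish outside $A_\ell$ and
\[
\|\tilde u\|_p\leq\|u\|_p+(2\kappa)^{1/p},\qquad
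\|\tilde v\|_{p'}\leq\|v\|_{p'}+(2\kappa)^{1/p'}.
\]

By aperiodicity we can choose, one after another, sets $E_N\subset Y_N$ of arbitrarily
small positive measure such that the sets $R^iE_N$, for $|i|\leq L$ and $N\leq M$, are
pairwise disjoint. Let $G$ be their union. Put $e_N=2|d_N|/\|W^N\|$. For each
$N\leq M$ with $d_N\neq0$ and each $x\in E_N$, define
\[
v'(x)=\Big(\frac{e_N}{\mu(E_N)}\Big)^{1/p'},\qquad
u'(R^Nx)=\frac{d_N}{\phi_N(x)\,v'(x)\,\mu(E_N)} .
\]
Both functions are zero elsewhere. Then $|u'|\leq(e_N/\mu(E_N))^{1/p}$ on $R^NE_N$.
Since $\sum e_N\leq2\kappa$, the bounds on $u'$ and $v'$ follow.

Let $N\leq L$. By disjointness, $\langle W^Nu',v'\rangle$ equals $d_N$ if $N\leq M$, and
equals $0$ otherwise. By the definition of $G$,
\[
\langle W^Nu',1_{G^c}v\rangle=\langle W^N(1_{G^c}u),v'\rangle=0 .
\]
Finally, as $\mu(G)\to0$ we have
$\langle W^N(1_{G^c}u),1_{G^c}v\rangle\to\langle W^Nu,v\rangle$ and $\|1_Gu\|_p\to0$,
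because $u$ and $v$ are bounded. So for small $\mu(G)$ the indices $N\leq L$ contribute
less than $\eps/2$ to $\|w-[\tilde u,\tilde v]\|_W$. The remaining indices contribute
less than $\eps/2$ by the choice of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Let $u_0\in\D$, $v_0=0$, $\kappa_0>\|w\|_W$ and $\kappa_i=2^{-i}\kappa_0$. Repeated use
of Lemma~\ref{steplem} gives $u_i,v_i\in\D$ with
\[
\|w-[u_i,v_i]\|_W<\kappa_i,\qquad\|u_{i+1}-u_i\|_p\leq3\kappa_i^{1/p}.
\]
If $p>1$, then $\|v_{i+1}\|_{p'}^{p'}\leq\|v_i\|_{p'}^{p'}+2\kappa_i$. If $p=1$, then
$\|v_i\|_\infty\leq1$. So $u_i$ converges in norm to some $u$ with
$\|u-u_0\|_p\leq C_p\kappa_0^{1/p}$, and $(v_i)$ has a weak$^*$ cluster point $v$.
It follows that $[u,v]=w$. Applying this to a small multiple of $w$ and then rescaling
$v$, we can take $u$ as close to $u_0$ as we wish.

For $w=(1,0,0,\dots)$ both $u$ and $v$ are non-zero. Since $W$ is injective, the closed
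span of $\{W^Nu:N\geq1\}$ is a non-zero invariant subspace. It is annihilated by $v$.
Thus $Wu$ is not cyclic. Such vectors are dense, because $W$ has dense range.
\end{proof}

\section{Irrational rotations on $\T$}

From now on $c$ and $C$ denote positive constants that may change from line to line and
may depend on $f$ and $\alpha$. A subscript $\ell$ allows dependence on $\ell$ as well.

\subsection{One singularity}\label{onesec}

Assume \eqref{P1}. Fix $0<\gamma\leq\frac12\min(1,\beta)$ with
$(1+\gamma)(1+\beta')<1+\beta$, and put
\[
A_\ell=\{x:\ \|x+i\alpha\|\geq\ell^{-1}(1+|i|)^{-1-\gamma}\ \text{ for all }i\in\Z\}.
\]
These sets are compact and increasing, and $\lambda(A_\ell)\geq1-C/\ell$. The next lemma
shows that an orbit segment with typical endpoints can be moved to the right so that its
ergodic sum drops substantially.

\begin{lemma}\label{gainlem}
For every $\ell$ there is $k_\ell$ with the following property. Let $k\geq k_\ell$,
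suppose that the points $z_i=\{z+i\alpha\}$, $0\leq i<k$, are non-zero, and put
$H=1-\max_iz_i$. If both $z$ and $z+k\alpha$ lie within distance $H/2$ of $A_\ell$, then
\[
S_kf(z)-S_kf(z+t)\geq c_\ell\,\frac tH\,k^\gamma\qquad(0<t\leq H/2).
\]
\end{lemma}

\begin{proof}
Let the maximum be attained at $i_*$. The assumption on the two endpoints gives
\begin{equation}\label{Hlow}
\tfrac32H\geq\ell^{-1}\big(1+\min(i_*,k-i_*)\big)^{-1-\gamma}.
\end{equation}
For $0\leq t\leq H/2$, condition \eqref{P1} gives
\[
-\frac{d}{dt}S_kf(z+t)\geq cP-CQ,\qquad
P=\sum_i(z_i+H)^{-1-\beta},\quad Q=\sum_i(1-z_i)^{-1-\beta'}.
\]
It suffices to show that $HP\geq c_\ell k^\gamma$, and that $Q/P\to0$ uniformly as
$k\to\infty$. Let $q=q_n\leq k<q_{n+1}$ and $\theta=\delta_{n+1}$, so that $\theta<1/k$.

(i) Suppose that $\min(i_*,k-i_*)\leq q$. By \eqref{Hlow} and (F1),
$c_\ell q^{-1-\gamma}\leq H<2/q$. Each block of $q$ consecutive points contains a point
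of $(0,2/q)$, so $P\geq ckq^\beta$. Applying \eqref{trim} to each block gives
\[
Q\leq\lceil k/q\rceil\big(H^{-1-\beta'}+Cq^{1+\beta'}\big)
\leq C_\ell\,k\,q^{(1+\gamma)(1+\beta')-1}.
\]
Hence $Q/P\to0$. Since $q\leq k$, we also have
$HP\geq c_\ell kq^{\beta-1-\gamma}\geq c_\ell k^{\min(1,\beta-\gamma)}\geq c_\ell k^\gamma$.

(ii) Otherwise both $i_*-q$ and $i_*+q$ lie in $[0,k)$. One of the two corresponding
points is $\{z_{i_*}+\theta\}$. By the maximality of $z_{i_*}$ this point has passed
through $0$, so it equals $\theta-H$. Therefore $P\geq\theta^{-1-\beta}$. By
\eqref{Hlow}, $H\geq c_\ell k^{-1-\gamma}\geq c_\ell\theta^{1+\gamma}$. All the $z_i$ are
$\theta$-separated, so \eqref{trim} gives
\[
Q\leq H^{-1-\beta'}+C\theta^{-1-\beta'}\leq C_\ell\theta^{-(1+\gamma)(1+\beta')}.
\]
Again $Q/P\to0$, and $HP\geq c_\ell\theta^{\gamma-\beta}\geq c_\ell k^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onethm}]
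Let $N\geq k_\ell$ and $z,z+N\alpha\in A_\ell$. Apply Lemma~\ref{gainlem} with $t=H/2$.
Since $S_Nf$ is continuous at $z+t$, we get
\[
|\phi_N(z)|\leq e^{-c_\ell N^\gamma}e^{-S_Nf(z+t)}\leq e^{-c_\ell N^\gamma}\|W^N\|.
\]
So $\|1_{A_\ell}W^N1_{A_\ell}\|\leq e^{-c_\ell N^\gamma}\|W^N\|$, which gives (D). Now
apply Theorem~\ref{genthm}.
\end{proof}

\subsection{Several singularities}

Now the derivative of $S_Nf$ can vanish. We show that at a typical point it is large for
\emph{all} large $N$. Trimming reduces this to a sparse set of times, where a union bound
is available.

\begin{proof}[Proof of Theorem \ref{manythm}]
Put $\eta=\frac14\min(1,\beta)$ and fix $\xi\in(\frac{\eta}{1+\beta},\eta)$. Choose
$\eps>0$ such that
\begin{equation}\label{exps}
\eps(2+\beta)<\eta-\xi,\qquad(1-\xi)(1+\eps)(1+\beta)<1+\beta-\eta .
\end{equation}
By (F1) and the Roth condition, the following holds for all large $L$. Orbit segments of
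length at most $L$ are $L^{-1-\eps}$-separated, and those of length at least $L$ meet every
open interval of length $L^{-1+\eps}$. Note also that
$|f_a'(x)|\leq C\|x-x_a\|^{-1-\beta}$ for $a\geq1$.

(i) Let $L$ be a large power of $2$ and $b=\lfloor L^{1-\xi}\rfloor$. Consider all
functions
\[
F=\sum_{a=1}^rS_{N_a}f_a',\qquad N_a\in\{N_0,N_0+b\},\quad N_0\in(L+b\Z)\cap[L,2L).
\]
There are at most $CL^\xi$ of them. Each is $C^1$ outside at most $3rL$ points, and
satisfies $F'\geq S_{N_1}f_1''\geq cL^{(1-\eps)(2+\beta)}$ there. Hence
\[
\lambda\big(|F|\leq2L^{1+\beta-\eta}\big)\leq CL^{-\eta+\eps(2+\beta)} .
\]
Let $E_L$ be the union of these sets and of the set where
$\|x+i\alpha-x_a\|<L^{-1-\eps}$ for some $a$ and some $0\leq i<3L$. Then
\[
\lambda(E_L)\leq CL^{\xi-\eta+\eps(2+\beta)}+CL^{-\eps},
\]
which is summable over the powers of $2$ by \eqref{exps}. In this proof, let $A_\ell$ be the
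complement of the union of the $E_L$ with $L\geq2^\ell$. Then $\lambda(A_\ell)\to1$.

(ii) Let $x\notin E_L$ and $L\leq N<2L$, and choose $N_0$ as above with
$N_0\leq N<N_0+b$. For each $a$, consider the closest visit to $x_a$ during the times
$[N_0,N_0+b)$. Put $N_a=N_0$ if it occurs at a time $\geq N$, and $N_a=N_0+b$ otherwise.
The difference $S_Nf_a'(x)-S_{N_a}f_a'(x)$ does not contain that visit. By \eqref{trim}
it is $O(b^{(1+\eps)(1+\beta)})$. So \eqref{exps} gives, for large $L$,
\[
\Big|\sum_{a=1}^rS_Nf_a'(x)\Big|\geq L^{1+\beta-\eta}.
\]

(iii) Put $t=L^{-1-2\eta}$, which is at most $\frac12L^{-1-\eps}$ for large $L$. By
\eqref{trim}, $S_Nf_a''\leq CL^{(1+\eps)(2+\beta)}$ on $[x-t,x+t]$ for each $a\geq1$. For a
suitable sign, Taylor's formula gives
\[
S_Nf(x)-S_Nf(x\pm t)\geq L^{\beta-3\eta}-CL^{\beta-4\eta+\eps(2+\beta)}-CLt
\geq\tfrac12L^{\eta}.
\]
The term $CLt$ accounts for $f_0$. Thus $|\phi_N|\leq e^{-cN^\eta}\|W^N\|$ on $A_\ell$ for
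all large $N$. This gives (D), and Theorem~\ref{genthm} applies.
\end{proof}

\subsection{The commutant}

Assume \eqref{P2} and $1<p<\infty$. Then $f$ is decreasing, and \eqref{P1} holds with
$\beta=1$ and $\beta'=\frac12$. We use the sets $A_\ell$ of \S\ref{onesec}. Fix $\ell$,
write $A=A_\ell$, and put $B_A=1_AB1_A$.

Here is the plan. We restrict $B_A$ to points whose orbit soon comes very close to $0$.
Lemma~\ref{closelem} shows that $B_A$ can connect such a point only to points whose
orbit comes close to $0$ at the same time or earlier. Lemma~\ref{delaylem} shows that a
delay of $k$ steps costs a factor $e^{-c_\ell k^\gamma}$. Bounded delays then produce the
powers of $W$.

Put $Uu=u\circ R$, and $S_{-j}f=-S_jf\circ R^{-j}$ for $j>0$. The identity
$S_{j+k}f=S_jf+S_kf\circ R^j$ holds for all integers $j,k$. Each $S_jf$ is bounded on $A$.

\begin{lemma}\label{conjlem}
If $B\in\{W\}'$ and $j\in\Z$, then $\|e^{S_jf}B_Ae^{-S_jf}\|\leq\|B\|$.
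\end{lemma}

\begin{proof}
Let $j\geq0$ and $\tilde\phi_j=\phi_j\circ R^{-j}$, so that
$W^j=\phi_jU^j=U^j\tilde\phi_j$. From $BW^j=W^jB$ we get
\[
B\phi_j=\phi_j\,U^jBU^{-j},\qquad\tilde\phi_jB=U^{-j}BU^j\,\tilde\phi_j .
\]
Hence $\phi_j^{-1}B_A\phi_j$ and $\tilde\phi_jB_A\tilde\phi_j^{-1}$ have norm at most
$\|B\|$. Finally, $|\phi_j|=e^{-S_jf}$ and $|\tilde\phi_j|=e^{S_{-j}f}$.
\end{proof}

The next lemma combines two such bounds for oppositely monotone functions.

\begin{lemma}\label{twolem}
Let $g$ be non-increasing and $h$ non-decreasing on an interval $J$, both bounded. Every
bounded operator $Z$ on $L^p(J)$ satisfies
\[
\|Z\|\leq9\big(\|e^gZe^{-g}\|+\|e^hZe^{-h}\|\big).
\]
\end{lemma}

\begin{proof}
Call the two norms on the right $a$ and $b$. For $d\in\Z$ put
\[
\Delta^g_dZ=\sum_i1_{\{\lfloor g\rfloor=i+d\}}\,Z\,1_{\{\lfloor g\rfloor=i\}},
\]
and define $\Delta^h_d$ in the same way. These maps commute. The summands of
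$\Delta_d^gZ$ have disjoint supports on both sides, so its norm is the largest norm of a
summand. Hence the maps are contractions, and
$\|\Delta_d^gZ\|\leq e^{1-d}a$ and $\|\Delta_d^hZ\|\leq e^{1-d}b$.

Let $Z_1=\sum_{d\geq0}\Delta^g_dZ$ and $Z_2=Z-Z_1$. Then $\|Z_1\|\leq4.4a$. By opposite
monotonicity, $\Delta^h_{d'}\Delta^g_d=0$ whenever $dd'>0$. Therefore
$\Delta^h_{d'}Z_2=0$ for $d'<0$, and
$\Delta^h_{d'}Z_2=\Delta^h_{d'}Z-\Delta^g_0\Delta^h_{d'}Z$ for $d'>0$. Also
$\|\Delta_0^hZ_2\|\leq eb+\|Z_1\|$. Summing over $d'$ gives
\[
\|Z\|\leq2\|Z_1\|+eb+2b\sum_{d'\geq1}e^{1-d'}\leq9(a+b).\qedhere
\]
\end{proof}

We now choose the scales. There is an infinite set $\mathcal N$ of indices $n$ such that
\begin{equation}\label{good}
q_{n-1}\leq\tfrac23q_n,\qquad\max_{i\leq n}a_i\leq Ca_n,\qquad
q_{n-1}\alpha\equiv-\delta_n\pmod 1,
\end{equation}
possibly after replacing $\alpha$ by $-\alpha$. Indeed, if $(a_n)$ is unbounded, its record
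indices with $a_n\geq2$ have the first two properties. If it is bounded, the second property
is automatic, and the first holds for one of any two consecutive indices. The sign is constant
along a subsequence.

Replacing $\alpha$ by $-\alpha$ is harmless. If $W'$ is the adjoint of $W$ on $L^{p'}$,
then $UW'U^{-1}=\phi U^{-1}$. The description of the commutant in Theorem~\ref{commthm}
is preserved under adjoints and isometric similarities, and (F1)--(F4) are symmetric in
$\pm\alpha$.

For large $n\in\mathcal N$ write
\[
q=q_n,\quad q'=q_{n-1},\quad\delta=\delta_n,\quad\theta=\delta_{n+1},\quad
M=\lfloor q/10\rfloor .
\]
Let $\eps_0\in(0,\frac1{10})$ be a constant, to be fixed in the next lemma. For
$0\leq m<M$ put
\[
I_m=(0,\eps_0\delta)-m\alpha,\qquad J_m=(0,\delta/10)-m\alpha,\qquad
G_m=\T\setminus(J_0\cup\dots\cup J_m).
\]
Then $I_m\subset J_m$, and the $J_m$ are disjoint by (F1).

\begin{lemma}\label{closelem}
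If $\eps_0$ is small enough, depending only on $f$ and $\alpha$, then
\[
\|1_{I_m}B_A1_{G_m}\|\leq e^{-cq}\|B\|\qquad(B\in\{W\}',\ 0\leq m<M).
\]
\end{lemma}

\begin{proof}
Let $N=m+1$, $y\in I_m\cap A$ and $x\in G_m\cap A$. By Lemma~\ref{conjlem} it suffices to
show that $S_Nf(y)-S_Nf(x)\geq cq$. Let $\nu_x(r)$ be the number of $0\leq i<N$ with
$\{x+i\alpha\}<r$, and define $\nu_y$ likewise. Then
\begin{equation}\label{layer}
S_Nf(y)-S_Nf(x)=\int_0^1\big(\nu_y(r)-\nu_x(r)\big)\,\rho(r)\,\frac{dr}{r^2}.
\end{equation}
The range $r\leq\delta/10$ records the closest visit of $y$. The other two ranges compare
the trimmed sums.

(i) If $r\leq\delta/10$, then $\nu_x(r)=0$. Moreover $\nu_y(r)\geq1$ for
$r\geq\eps_0\delta$.

(ii) Let $\delta/10\leq r\leq\delta_{n-1}$. By (F1), applied at the scales $q$ and $q'$,
\[
\nu_x(r)\leq\min\big(\lfloor r/\delta\rfloor,\lfloor m/q'\rfloor\big)+1 .
\]
Write $y=s-m\alpha$ with $0<s<\eps_0\delta$. By \eqref{good}, the orbit segment of $y$
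contains the cluster
\[
y+(m-bq')\alpha=s+b\delta,\qquad0\leq b\leq\lfloor m/q'\rfloor .
\]
So $\nu_y(r)\geq\min(\lfloor r/\delta\rfloor,\lfloor m/q'\rfloor+1)$, and hence
$\nu_y(r)-\nu_x(r)\geq-1$.

(iii) Let $\delta_{n-1}\leq r<1$, and let $j\leq n-1$ be the largest index with
$q_j\leq1/r$. Since $q_{i+2}\geq2q_i$ and $q'<1/\delta_{n-1}$, we have
$n-j\leq3+2\log_2(r/\delta_{n-1})$. Split the orbit segment of $x$ according to (F4). By
\eqref{good} there are at most $Ca_n(n-j)$ blocks of lengths $q_j,\dots,q_{n-1}$. By (F3),
each contributes at most $2$ to $|\nu_x(r)-Nr|$. What is left has length less than
$q_j\leq1/r$ and contributes at most $3$. The same holds for $y$, so
\[
|\nu_y(r)-\nu_x(r)|\leq Ca_n\big(1+\log(r/\delta_{n-1})\big).
\]
The integral of this bound against $dr/r^2$ is at most
$Ca_n/\delta_{n-1}\leq Ca_nq'\leq C/\delta$.

Put $\rho_0=\rho(\delta/10)$. By \eqref{P2}, $\rho\geq\rho_0/C$ in range (i) and
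$\rho\leq C\rho_0$ in the other two. So \eqref{layer} is at least
\[
\frac{\rho_0}{\delta}\Big(\frac{\eps_0^{-1}-10}{C}-C\Big).
\]
For small $\eps_0$ this is at least $\rho_0/\delta\geq cq$.
\end{proof}

To treat delays, we need translations to the right of a prescribed size, in both
directions of time.

\begin{lemma}\label{shiftlem}
If $0<i<M$, then $\{i\alpha\}\geq2\delta+\theta$. For every $H_0\in[2\delta+\theta,1)$
there are integers $j_+$ and $j_-$ with $0<j_+<q$, $0<-j_-\leq q-M$ and
\[
H_0/12\leq\{j_\pm\alpha\}\leq H_0-\delta/2 .
\]
\end{lemma}

\begin{proof}
By (F2), $(i,\{i\alpha\})=a(q,\theta)+b(q',-\delta)$ with $a,b\in\Z$. Both coordinates are
positive, so $a\geq1$. Since $i<M<q-q'$, we get $b\leq-2$. This proves the first claim.

For each sign, let $t$ be the largest admissible value $\{j\alpha\}$ not exceeding
$H_0-\delta/2$. The choices $j=q-q'$ and $j=-q'$ give the values $\delta+\theta$ and
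$\delta$. So $t$ exists and $t\geq\delta$.

For the positive sign, (F1) gives $H_0-\delta/2\leq t+2/q\leq t+4\delta$. Hence
$H_0\leq6t$.

For the negative sign, the values $b\delta$ are admissible for
$1\leq b\leq b_*:=\lfloor(q-M)/q'\rfloor$. Here $b_*\geq1$, so $b_*\geq0.45\,q/q'$ and
$b_*\delta\geq1/(5q')$. If $t<b_*\delta$, then $H_0-\delta/2\leq t+\delta$, so
$H_0\leq3t$. Otherwise $t\geq1/(5q')$. Applying (F1) to the points $-i\alpha$,
$0\leq i<q'$, gives $H_0-\delta/2\leq t+2/q'\leq11t$. Hence $H_0\leq12t$.
\end{proof}

\begin{lemma}\label{delaylem}
If $B\in\{W\}'$ and $k_\ell\leq k\leq m<M$, then
\[
\|1_{I_m}B_A1_{J_{m-k}}\|\leq18\,e^{-c_\ell k^\gamma}\|B\|.
\]
\end{lemma}

\begin{proof}
We may assume that $I_m\cap A\neq\emptyset$. Put $J=(0,\delta/10)$ and
\[
Z=U^{-m}\,1_{I_m}B_A1_{J_{m-k}}\,U^{m-k}.
\]
This is an operator on $L^p(J)$ whose norm is the one we want to bound. By the definition of
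$A$, it is supported, on both sides, on a subinterval of $J$ at positive distance from $0$.

Let $H_0=\min_{m-k<i\leq m}\{i\alpha\}$, and take $j_\pm$ from Lemma~\ref{shiftlem}. For
$s\in J$ write $z=s-m\alpha$ and define
\[
g_\pm(s)=S_{j_\pm}f(z),\qquad\omega_\pm(s)=S_kf(z)-S_kf(z+j_\pm\alpha).
\]
Only values $f(s+i\alpha)$ with $|i|<q$ enter $g_\pm$, and none of the open intervals
$J+i\alpha$ with $|i|<q$ contains $0$. Since $f$ is decreasing, $g_+$ is decreasing and $g_-$
is increasing on $J$. Both are bounded away from $s=0$.

The cocycle identity gives $S_{j_\pm}f(z+k\alpha)=g_\pm(s)-\omega_\pm(s)$. So
Lemma~\ref{conjlem} becomes
\begin{equation}\label{twobounds}
\|e^{g_\pm}Ze^{-g_\pm+\omega_\pm}\|\leq\|B\| .
\end{equation}

On the input side of $Z$, only those $s$ with $z+k\alpha\in A$ matter. For such $s$, the gap
of the segment $z,\dots,z+(k-1)\alpha$ in the sense of Lemma~\ref{gainlem} is
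$H=H_0-s\geq\delta$. The point $z$ lies within $\delta/10$ of $I_m\cap A$. So that lemma
applies. We have $H/12\leq\{j_\pm\alpha\}<H$, and $t\mapsto S_kf(z+t)$ is decreasing on
$[0,H)$. Taking $t=H/12$ in Lemma~\ref{gainlem} therefore gives
$\omega_\pm(s)\geq c_\ell k^\gamma$.

By \eqref{twobounds}, $\|e^{g_\pm}Ze^{-g_\pm}\|\leq e^{-c_\ell k^\gamma}\|B\|$. Now apply
Lemma~\ref{twolem}.
\end{proof}

It remains to isolate the bounded delays. Let $V$ be multiplication by $e^{2\pi ix}$. Since
$V^{-l}WV^l=e^{2\pi il\alpha}W$, conjugation by $V^l$ preserves $\{W\}'$. For
$B\in\{W\}'$ and $\chi\in C^\infty(\T)$ put
\[
B_\chi=\sum_{l\in\Z}\hat\chi(l)\,V^{-l}BV^l\in\{W\}' .
\]
For closed intervals $E$ and $F$ we have
\begin{equation}\label{supp}
1_FB_\chi1_E=0\qquad\text{if $\chi$ vanishes near }E-F .
\end{equation}
To see this, choose smooth functions $\eta_1,\eta_2$ equal to $1$ on $F$ and $E$
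respectively, such that $\Phi(y,x)=\eta_1(y)\chi(x-y)\eta_2(x)$ vanishes identically. Then
$\eta_1B_\chi\eta_2=\sum_{l,l'}\hat\Phi(l,l')V^lBV^{l'}=0$.

\begin{proposition}\label{farprop}
Let $K\geq k_\ell$, and suppose that $\chi$ vanishes near each of the points
$0,\alpha,\dots,K\alpha$. Then
\[
\|1_AB_\chi1_A\|\leq C\|B_\chi\|\sum_{k>K}e^{-c_\ell k^\gamma}.
\]
\end{proposition}

\begin{proof}
Put $Z=1_AB_\chi1_A$ and $Y_n=\bigcup_{m<M}I_m$. Then
\[
1_{Y_n}Z=\sum_{m<M}1_{I_m}Z1_{G_m}+\sum_{k\geq0}\ \sum_{k\leq m<M}1_{I_m}Z1_{J_{m-k}} .
\]
By Lemma~\ref{closelem}, the first sum has norm at most $qe^{-cq}\|B_\chi\|$. Since
$J_{m-k}-I_m\subset k\alpha+[-\delta,\delta]$, the terms with $k\leq K$ vanish for large $n$,
by \eqref{supp}. For fixed $k>K$, the terms have disjoint supports on both sides, so
Lemma~\ref{delaylem} bounds their sum by $18e^{-c_\ell k^\gamma}\|B_\chi\|$. Hence
\[
\limsup_{n\in\mathcal N}\|1_{Y_n}Z\|\leq18\|B_\chi\|\sum_{k>K}e^{-c_\ell k^\gamma}.
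\]

For large $n$ we have $\lambda(Y_n)=M\eps_0\delta\geq\eps_0/30$. So the functions
$1_{Y_n}/\lambda(Y_n)$ are uniformly bounded. For $l\neq0$, the $l$-th Fourier coefficient
has modulus at most $|M^{-1}\sum_{m<M}e^{2\pi ilm\alpha}|$, which tends to $0$. These
functions therefore converge to $1$ weak$^*$ in $L^\infty$. For $u\in L^p$ and
$v\in L^{p'}$ we obtain
\[
|\langle Zu,v\rangle|=\lim_{n\in\mathcal N}
\frac{|\langle1_{Y_n}Zu,v\rangle|}{\lambda(Y_n)}
\leq\frac{30}{\eps_0}\limsup_{n\in\mathcal N}\|1_{Y_n}Z\|\,\|u\|_p\|v\|_{p'} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{commthm}]
Let $B\in\{W\}'$.

(i) We define the coefficients. Fix a smooth function $\chi$ on $\mathbb R$, supported in
$[-1,1]$ and equal to $1$ near $0$. For small $\eps>0$ let $\chi_{\eps,k}$ be the function
$\chi((x-k\alpha)/\eps)$ on $\T$. The sum of the moduli of its Fourier coefficients is
bounded uniformly in $\eps$ and $k$. Since $L^p$ is separable and reflexive, there is a
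sequence $\eps\to0$ along which $B_{\chi_{\eps,k}}$ converges weakly for every $k\geq0$.
The limit $B^{(k)}$ commutes with $W$, and $\|B^{(k)}\|\leq C\|B\|$.

By \eqref{supp}, $1_FB^{(k)}U^{-k}1_E=0$ for disjoint closed intervals $E$ and $F$. So
$B^{(k)}U^{-k}$ commutes with the indicator of every interval, and is multiplication by a
bounded function $h$. The relation $B^{(k)}W=WB^{(k)}$ reads
$h(x)\phi(x+k\alpha)=\phi(x)h(x+\alpha)$. It says that $h/\phi_k$ is $R$-invariant. By
ergodicity,
\begin{equation}\label{coeff}
B^{(k)}=\sigma_kW^k,\qquad|\sigma_k|\,\|W^k\|\leq C\|B\| .
\end{equation}

(ii) We sum the series on $A$. For small $\eps$, the function
$\zeta=1-\sum_{k=0}^K\chi_{\eps,k}$ vanishes near $0,\alpha,\dots,K\alpha$, and
$\|B_\zeta\|\leq C(K+1)\|B\|$. Apply Proposition~\ref{farprop} and let $\eps\to0$ along our
sequence. For $K\geq k_\ell$ this gives
\[
\Big\|1_A\Big(B-\sum_{k=0}^K\sigma_kW^k\Big)1_A\Big\|
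\leq C(K+1)\|B\|\sum_{k>K}e^{-c_\ell k^\gamma},
\]
and the right side tends to $0$ as $K\to\infty$. This holds for every $\ell$. So for all
$u,v\in\D$ and $l\in\Z$,
\begin{equation}\label{series}
\langle V^{-l}BV^lu,v\rangle=\sum_{k\geq0}\sigma_ke^{2\pi ilk\alpha}\langle W^ku,v\rangle .
\end{equation}
The series converges absolutely, by \eqref{coeff}, \eqref{tail} and (D).

(iii) We pass to Ces\`aro means. Let $F_K\geq0$ be the Fej\'er kernel on $\T$, with
$\hat F_K(k)=\max(0,1-\frac{|k|}{K+1})$. By \eqref{series} and the equidistribution of
$(l\alpha)$,
\begin{equation}\label{fejer}
\langle P_K(W)u,v\rangle=\lim_{L\to\infty}\frac1L\sum_{l=0}^{L-1}
F_K(l\alpha)\,\langle V^{-l}BV^lu,v\rangle\qquad(u,v\in\D).
\end{equation}
Since $\int F_K=1$ and $\D$ is dense in both $L^p$ and $L^{p'}$, we get
$\|P_K(W)\|\leq\|B\|$. By \eqref{series} with $l=0$, we have
$\langle P_K(W)u,v\rangle\to\langle Bu,v\rangle$ for $u,v\in\D$. The norm bound extends this
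to all $u\in L^p$ and $v\in L^{p'}$.

A closed $W$-invariant subspace is weakly closed and invariant under each $P_K(W)$, so it is
invariant under $B$. Non-trivial invariant subspaces exist by Theorem~\ref{onethm}. This
proves Theorem~\ref{commthm}, and with it Theorem~\ref{mainthm}.
\end{proof}

\begin{remark}\label{compact}
If $B\in\{W\}'$ is compact, then $\|BV^lu\|_p\to0$ as $l\to\infty$, because $V^lu\to0$
weakly. By \eqref{fejer}, $P_K(W)=0$ for every $K$, and so $B=0$.
\end{remark}

\end{document}
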